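\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
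\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Mahler's Problem for Expressions in Powers]{Mahler's Problem for
Expressions in Powers: Algebraic Functions, Integer Parts, Common Divisors
and Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(n)$ be given by a finite formula in $n$-th powers of algebraic numbers
and coefficients of logarithmic height $o(n)$. The formula may use field
operations, roots of polynomials, integer parts, greatest common divisors and
radicals, nested in any order. We prove that $|F(n)|^{1/n}$ has only finitely
many limit points and that all of them are algebraic. The same then holds for
the distance from $F(n)$ to the nearest integer. For an arbitrary algebraic
function of power sums, we show that this distance is exponentially small only
if the nearest integer is itself a power sum whose roots are algebraic
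integers. This extends theorems of Mahler, Corvaja-Zannier and
Kulkarni-Mavraki-Nguyen, and no dominant root is assumed. The main step is a
rigidity theorem: an integer that depends algebraically on powers and on
independent integer parts depends on them polynomially. The proofs rest on
Vojta's truncated height inequality, established in a recent preprint of
OpenAI.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We write $\N=\{1,2,\ldots\}$, regard all number fields as subfields of $\C$,
and denote by $h$ the absolute logarithmic height. For $x\in\C$ we put
$$\Vert x\Vert_{\Z}:=\min_{m\in\Z}|x-m|.$$

Mahler \cite{Mahler} showed that $\Vert\alpha^n\Vert_{\Z}^{1/n}\to1$ when
$\alpha>1$ is rational and not an integer, and asked what happens for algebraic
$\alpha$. Corvaja and Zannier \cite{CZ04} proved that the only real algebraic
exceptions $\alpha>1$ are the roots of Pisot numbers. Kulkarni, Mavraki and
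Nguyen then treated linear combinations of powers whose coefficients vary in
the following way.

\begin{definition}
A sequence $q(n)$ in a fixed number field is called small if $h(q(n))=o(n)$.
\end{definition}

Here is part of \cite[Theorem~1.4]{KMN}.

\begin{theorem}[Kulkarni-Mavraki-Nguyen]\label{thm:KMN}
Let $\alpha_1,\ldots,\alpha_k$ be algebraic numbers of modulus at least $1$,
no two of which have a root of unity as quotient. Let $q_1,\ldots,q_k$ be small
sequences with non-zero terms and let $\theta\in(0,1)$. Suppose that
$\Vert\sum_i q_i(n)\alpha_i^n\Vert_{\Z}<\theta^n$ for infinitely many $n$.
Then the $\alpha_i$ are algebraic integers. For all large such $n$, the terms
$q_i(n)\alpha_i^n$ and their remaining conjugates add up to an integer, and the
remaining conjugates have modulus less than $1$.
\end{theorem}

This belongs to a family of results which determine the exponential size of a
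particular expression in powers. Others concern a linear recurrence
\cite{Evertse}, the number $\gcd(a^n-1,b^n-1)$ and its generalizations
\cite{BCZ,Levin}, the distance from a power sum with a dominant root to a
perfect power \cite{CZ98}, and, from the $abc$ inequality, the radical of
$a^n-1$ \cite{Sil88}. Our aim is one theorem for all such expressions,
including those in which the output of one operation is fed into the next.

For a non-zero integer $a$, let $\rad(a)$ be the product of the primes dividing
$a$, and put $\rad(0)=\gcd(0,0)=0$. A function $\R^s\to\R$ is called
\emph{semialgebraic} if its graph is a finite Boolean combination of sets given
by polynomial inequalities with rational coefficients.

\begin{definition}\label{def:constructible}
The constructible sequences form the smallest class of real sequences that
contains every small rational sequence, contains $\re(\alpha^n)$ and
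$\im(\alpha^n)$ for every algebraic $\alpha\neq0$, and is closed under:
\begin{itemize}
\item[(a)] $(F_1,\ldots,F_s)\mapsto\Phi(F_1,\ldots,F_s)$, where $\Phi$ is
semialgebraic;
\item[(b)] $F\mapsto\lfloor F\rfloor$;
\item[(c)] $(A,B)\mapsto\gcd(A,B)$ and $A\mapsto\rad(A)$, where $A$ and $B$
take integer values.
\end{itemize}
\end{definition}

Operation (a) covers field operations, absolute values, definitions by cases,
and the real and imaginary parts of the roots of a polynomial (listed in
lexicographic order, say). So every real linear recurrence with algebraic terms
is constructible. If $F$ is constructible, so are $\Vert F\Vert_{\Z}$ and each
partial quotient of fixed index of $F$. Our main result is:

\begin{theorem}\label{thm:main}
Let $F$ be a constructible sequence. Then $|F(n)|^{1/n}$ is bounded, it has
only finitely many limit points, and they are algebraic numbers. They lie in a
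finite set which depends on the algebraic numbers and the operations used to
construct $F$, but not on the small sequences.
\end{theorem}

Applied to $\Vert F\Vert_{\Z}$, the theorem gives a gap in Mahler's problem for
every constructible $F$. Namely, there is $\theta_0<1$ such that, for each
$\theta<1$, all large solutions of $\Vert F(n)\Vert_{\Z}<\theta^n$ satisfy
$\Vert F(n)\Vert_{\Z}<\theta_0^n$. The proof also accounts for these solutions.
Along a subsequence, the nearest integer is a polynomial in integer parts that
already occur in $F$, and the coefficients of this polynomial are power sums
(Propositions~\ref{prop:gauss} and \ref{prop:rigid}).

\begin{remark}\label{rem:vojta}
Our results use Vojta's inequality with truncated counting function. It was
conjectured in \cite{Vojta} and is the main theorem of the preprint \cite{OAI}
of December 2026. We need only its standard statement for rational points,
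Theorem~\ref{thm:vojta} below, and we have not checked its proof. A reader who
does not wish to rely on \cite{OAI} should read our results as consequences of
Vojta's conjecture. We make no claim of effectivity, and we say nothing about
transcendental bases such as $e$.
\end{remark}

We now state three consequences of the proof. For the first two, fix
$d\in\N$, a number field $K$ and $\alpha_1,\ldots,\alpha_k\in K^*$. Let
$q_{ij}$ be small sequences in $K$. For each $n$ let $\xi_n\in\C$ be any root
of the polynomial
\begin{equation}\label{eq:xi}
\sum_{j=0}^d\Bigl(\sum_{i=1}^kq_{ij}(n)\alpha_i^n\Bigr)Y^j,
\end{equation}
which we assume to be non-zero. Theorem~\ref{thm:KMN} concerns the case where
\eqref{eq:xi} is monic of degree one.

\begin{corollary}\label{cor:1}
There are $\theta_0\in(0,1)$, a number field $K'$ and a finite set
$B\subset K'$, depending only on $K$, $d$ and the $\alpha_i$, with the
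following properties. Suppose that $\theta\in(0,1)$ and that
$\cM=\{n:\Vert\xi_n\Vert_{\Z}<\theta^n\}$ is infinite. Then:
\begin{itemize}
\item[(i)] For $n\in\cM$, the integer nearest to $\xi_n$ equals
$\sum_{\beta\in B}\eta_\beta(n)\beta^n$, where $\eta_\beta(n)\in K'$ and
$h(\eta_\beta(n))=o(n)$.
\item[(ii)] Each $\beta\in B$ is an algebraic integer, and a positive power of
$\beta$ lies in the group generated by the conjugates of the $\alpha_i$.
\item[(iii)] $\Vert\xi_n\Vert_{\Z}<\theta_0^n$ for all large $n\in\cM$.
\end{itemize}
\end{corollary}

The approximations in \cite{CZ04,KMN} that correspond to (i) have small
denominators. For denominators of exponential size we obtain Roth's exponent.

\begin{corollary}\label{cor:2}
Let $\theta\in(0,1)$ and $C>1$. Suppose that for infinitely many $n$ there are
integers $p_n,q_n$ with
\begin{equation}\label{eq:roth}
1\leq q_n\leq C^n\quad\text{and}\quad
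\Bigl|\xi_n-\frac{p_n}{q_n}\Bigr|<\frac{\theta^n}{q_n^2}.
\end{equation}
Then, on an infinite set of such $n$, the fraction $p_n/q_n$ is a quotient of
two linear combinations of $n$-th powers of fixed algebraic numbers with small
coefficients.
\end{corollary}

In concrete cases the limit points can be computed. The first example below is
nested, and the second has no dominant root at the archimedean place.

\begin{corollary}\label{cor:3}
\begin{itemize}
\item[(i)] Let $r_n$ be the remainder of $3^n$ on division by $2^n$. Then
$\Vert\sqrt{r_n}\Vert_{\Z}^{1/n}\to1$ and
$\rad(\lfloor\sqrt{r_n}\rfloor)^{1/n}\to\sqrt2$.
\item[(ii)] For $\xi_n=|\re((2+i)^n)|^{1/3}$ and any $\theta\in(0,1)$ and
$C>1$, the inequalities \eqref{eq:roth} are soluble for only finitely many $n$.
\end{itemize}
\end{corollary}

We end the introduction by comparing our method with earlier ones. The proofs
in \cite{CZ04,KMN} apply the Subspace Theorem to the nearest integer together
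with the powers, and obtain a \emph{linear} relation among them. Vojta's
inequality tolerates algebraic functions, but it returns an algebraic relation
of unknown shape. That is enough neither for a classification nor for the
finiteness in Theorem~\ref{thm:main}. Our contribution is to show that the
relation expresses the integer as a polynomial (Proposition~\ref{prop:rigid}),
and to bound this polynomial uniformly (Proposition~\ref{prop:bounded}).

Several tools come from elsewhere. Proposition~\ref{prop:jacobian} is a variant
of the arithmetic Jacobian theorem of \cite{OAI}, as stated in
\cite[Section~2]{Baccetti}. We deduce it from Vojta's inequality because we
need algebraic charts. Non-standard fields of numbers of height $O(n)$, and
differentials on them, are applied to linear recurrences in \cite{Baccetti,JH},
following \cite{OAI}. The use of Vojta's conjecture on a blow-up to bound a
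greatest common divisor is due to Silverman \cite{Sil05}. The principle that
small heights of Taylor coefficients restrict the singularities of a series
appears, in another form, in \cite{BNZ}.

\section{Some consequences of Vojta's inequality}\label{sec:vojta}
Let $K$ be a Galois number field. For a place $v$ of $K$, let $|\cdot|_v$
extend the usual real or $p$-adic absolute value, and put
$d_v=[K_v:\Q_v]/[K:\Q]$. Thus
$h(x_0:\cdots:x_k)=\sum_vd_v\log\max_i|x_i|_v$. For finite $v$, let $p_v$ be
the prime below $v$. Let $S$ be the set of all places above a finite set of
places of $\Q$ which contains $\infty$, $2$ and the primes ramified in $K$.
For a divisor $D$ on a smooth projective variety we fix local heights
$\lambda_{D,v}$ as in \cite[Chapter~2]{BG}, non-negative if $D$ is effective
and normalized so that $h_D=\sum_vd_v\lambda_{D,v}$.

\begin{theorem}[Vojta's inequality, \cite{OAI}]\label{thm:vojta}
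Let $X$ be a smooth projective variety over $K$ with canonical divisor $K_X$.
Let $D$ be a reduced divisor with simple normal crossings, let $A$ be an ample
divisor, and let $\epsilon>0$. For all $P\in X(K)$ outside a proper closed
subset,
$$h_{K_X+D}(P)\leq\sum_{v\notin S}d_v\min\{\lambda_{D,v}(P),\log p_v\}
+\epsilon h_A(P)+O(1).$$
\end{theorem}

We also use a classical consequence of the Subspace Theorem.

\begin{proposition}\label{prop:growth}
Let $\beta_1,\ldots,\beta_k\in K^*$ be such that no $\beta_i/\beta_j$ with
$i\neq j$ is a root of unity, and let $c_1,\ldots,c_k$ be small sequences in
$K^*$. Then $|\sum_ic_i(n)\beta_i^n|_v^{1/n}\to\max_i|\beta_i|_v$ for every
place $v$.
\end{proposition}
\begin{proof}
Otherwise \cite[Proposition~2.3]{KMN} gives a fixed non-trivial linear relation
among the terms for infinitely many $n$. This is excluded by
\cite[Proposition~2.2]{KMN}.
\end{proof}

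Fix a non-principal ultrafilter $\cU$ on $\N$. From now on limits are taken
along $\cU$, and two sequences are identified if they agree on a member of
$\cU$. The complex sequences then form an algebraically closed field. For a
sequence $z=(z_n)$ of algebraic numbers put $\fh(z)=\lim h(z_n)/n$, and
likewise for projective points. We consider three fields:
\begin{itemize}
\item $\cL$, the sequences in $K$ with $\fh<\infty$;
\item $\cK$, the sequences in $K$ with $\fh=0$;
\item $\Omega$, the complex sequences that are algebraic over $\cL$.
\end{itemize}
An element $z\in\Omega$ is represented by algebraic numbers of bounded degree,
and $\fh(z)<\infty$. Comparing the height of a polynomial with the heights of
its roots, we see that
\begin{equation}\label{eq:heightzero}
\fh(z)=0\quad\text{if and only if $z$ is algebraic over $\cK$.}
\end{equation}

For $z\in\Omega$ define
$$\rho(z)=\lim|z_n|^{1/n}.$$
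By Liouville's inequality, and because $2^{1/n}\to1$, this is a
non-archimedean absolute value on $\Omega$. It is trivial on $\cK$, so its
residue characteristic is zero. Similarly $\rho_v(z)=\lim|z_n|_v^{1/n}$ is a
non-archimedean absolute value on $\cL$ for each $v\in S$.

The group $\Gal(K/\Q)$ acts termwise on $\cL$. If $v$ is archimedean, then
$\rho_v=\rho\circ\sigma_v$ for some $\sigma_v$ in this group. We extend
$\sigma_v$ to an automorphism of $\Omega$, and extend $\rho_v$ by the same
formula. If $v\in S$ is finite, we extend $\rho_v$ to $\Omega$ in any way.

For $z\in\cL$ put
$\nu(z)=\lim\frac1n\sum_{v\notin S}d_v\log^+|z_n|_v$, so that
\begin{equation}\label{eq:split}
\fh(z)=\nu(z)+\sum_{v\in S}d_v\log^+\rho_v(z).
\end{equation}
The set $\cO=\{z\in\cL:\nu(z)=0\}$ is a $\cK$-algebra. It is integrally closed
in $\cL$ by the ultrametric inequality.

Let $F\subset\cL$ be a finitely generated extension of $K$, and let $X$ be a
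smooth projective model of $F$. It is geometrically irreducible because $K$ is
algebraically closed in $\cL$. The inclusion $F\subset\cL$ gives points
$P_n\in X(K)$ with $\lim h_A(P_n)/n<\infty$. They avoid any given proper closed
subset for $\cU$-almost all $n$. For a divisor $E$ on $X$ and $v\in S$ put
$$\lambda_v(E)=\lim\frac{\lambda_{E,v}(P_n)}{n},\qquad
N(E)=\lim\frac1n\sum_{v\notin S}d_v\lambda_{E,v}(P_n).$$
These numbers are finite, additive in $E$, and non-negative for effective $E$.
For effective $E$, define $N^{(1)}(E)\leq N(E)$ by replacing $\lambda_{E,v}$
with $\min\{\lambda_{E,v},\log p_v\}$.

We call a prime divisor $Z$ \emph{visible} if $N(Z)>0$. If $z\in F^*$ defines a
morphism $X\to\bP^1$, then functoriality gives
\begin{equation}\label{eq:poles}
\nu(z)=\sum_Z\max\{0,-\ord_Zz\}\,N(Z).
\end{equation}
We also have
\begin{equation}\label{eq:centre}
\lambda_v(E)=-\log\rho_v(f)
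\end{equation}
whenever $f$ is a local equation of $E$ at the centre of $\rho_v$ on $X$.
Indeed, we may take $\lambda_{E,v}=\max_k\min_l\log|s_k/(t_ls_E)|_v$, where the
$s_k$ and the $t_l$ generate two line bundles with quotient $\cO_X(E)$
\cite[\S2.2]{BG}. In the limit $|\cdot|_v$ becomes $\rho_v$. The extrema are
then attained by sections that do not vanish at the centre.

\begin{proposition}\label{prop:jacobian}
Let $F$ be as above, of transcendence degree $e\geq1$, and let
$\omega\neq0$ be an $e$-form of $F/K$. For each $v\in S$ let
$f_{v1},\ldots,f_{ve}\in\Omega$ be algebraic over $F$ and algebraically
independent over $K$, and write
$$\omega=J_v\,\dlog f_{v1}\wedge\cdots\wedge\dlog f_{ve}.$$
Let $Y$ be a proper closed subset of a projective model $X_0$ of $F$. Then
there are a smooth projective model $X\to X_0$ and a reduced simple normal
crossings divisor $D$ containing the preimage of $Y$ such that
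\begin{equation}\label{eq:jacobian}
N(\dv\omega)+\bigl(N(D)-N^{(1)}(D)\bigr)\leq\sum_{v\in S}d_v\log\rho_v(J_v).
\end{equation}
\end{proposition}
\begin{proof}
Let $F'$ be generated over $F$ by all the $f_{vi}$. Enlarge $Y$ so that
$X_0\setminus Y$ is smooth, its normalization in $F'$ is \'etale over it, and
the $f_{vi}$ are units on this normalization. Let $X\to X_0$ be a resolution
which is an isomorphism outside $Y$ and for which the reduced preimage $D$ of
$Y$ is a simple normal crossings divisor. Apply Theorem~\ref{thm:vojta} to the
points $P_n$ with $K_X=\dv\omega$, divide by $n$, pass to the limit, and let
$\epsilon\to0$. This gives
$$N(\dv\omega)+N(D)+\sum_{v\in S}d_v\lambda_v(\dv\omega+D)\leq N^{(1)}(D).$$
It remains to show that $\lambda_v(\dv\omega+D)\geq-\log\rho_v(J_v)$.

Let $\eta$ generate the $e$-forms with logarithmic poles along $D$ on an affine
neighbourhood $U$ of the centre of $\rho_v$. Let $U'$ be the normalization of
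$U$ in $F'$, and let $D'$ be the reduced preimage of $D$. The map $U'\to U$ is
\'etale outside $D$ and the characteristic is zero. So at each point of
codimension one of $U'$, the form $\eta$ generates the $e$-forms with
logarithmic poles along $D'$. The form $\omega/J_v$ has at most such poles.
Hence $\omega/(J_v\eta)$ is regular on the normal variety $U'$. It is therefore
integral over the coordinate ring of $U$, and so
$\rho_v(\omega/\eta)\leq\rho_v(J_v)$. Since $\omega/\eta$ is a local equation
of $\dv\omega+D$, we conclude by \eqref{eq:centre}.
\end{proof}

\section{The Technical Results Behind Theorem~\ref{thm:main}}\label{sec:technical}
We first show that powers and suitable integer parts behave like independent
variables. We then prove bounds that do not depend on $\cU$.

\subsection{The setup}\label{subsec:setup}
Fix a basis $\gamma_1,\ldots,\gamma_g$ of the $S$-units modulo torsion. It
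identifies this quotient with $\Z^g$, so $\Gal(K/\Q)$ acts on $\Z^g$ and on
$\Q^g$. For $a\in\Q^g$ let $u^a\in\cO^*$ be the sequence
$\prod_j\gamma_j^{\lfloor a_jn\rfloor}$. Then
$$u^au^b\in\cK^*u^{a+b},\qquad \sigma(u^a)\in\cK^*u^{\sigma a},\qquad
\rho_v(u^a)=\prod_j|\gamma_j|_v^{a_j}.$$
The ultrafilter contains a residue class to every modulus.
Proposition~\ref{prop:growth}, applied along a suitable subsequence of such a
class, therefore gives
\begin{equation}\label{eq:gauss0}
\rho_v\Bigl(\sum_ac_au^a\Bigr)=\max_{c_a\neq0}\rho_v(u^a)
\qquad(c_a\in\cK,\ v\in S).
\end{equation}
In particular the $u^a$ are linearly independent over $\cK$. Let $\cR_0$ be the
ring they span over $\cK$. Given $M\in\N$, put
$w_j=(\gamma_j^{\lfloor n/M\rfloor})_n$. The $u^a$ with $a\in\frac1M\Z^g$ span
the Laurent polynomial ring $\cK[w_1^{\pm1},\ldots,w_g^{\pm1}]$.

By an \emph{integer} we now mean an element of $\cL$ with terms in $\Z$. A
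\emph{quasi-integer} is an element $y\in\cO$ which is fixed by $\Gal(K/\Q)$ and
has $\rho_v(y)\leq1$ for all finite $v\in S$. Integers are quasi-integers. By
\eqref{eq:split},
\begin{equation}\label{eq:quasi}
\fh(y)=\log^+\rho(y)\quad\text{for every quasi-integer $y$.}
\end{equation}

Given integers $m_1,\ldots,m_r$, put $\cR_j=\cR_0[m_1,\ldots,m_j]$. Let
$\Omega_j$ be the algebraic closure in $\Omega$ of the fraction field of
$\cR_j$.

\begin{definition}
The integers $m_1,\ldots,m_r$ form a frame if, for each $j$, we have
$m_j\notin\Omega_{j-1}$ and there is $\phi_j\in\Omega_{j-1}$ with
$\rho(m_j-\phi_j)\leq1$. We allow $r=0$, and regard the $\phi_j$ as part of
the frame.
\end{definition}

The basic example is $m_j=\lfloor\phi_j\rfloor$. Fix a frame for the rest of
this section. Put $\phi_{jv}=\sigma_v^{-1}(\phi_j)$ for archimedean $v$ and
$\phi_{jv}=0$ for finite $v\in S$. The field $\Omega_{j-1}$ is stable under
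$\sigma_v$, so
\begin{equation}\label{eq:near}
\phi_{jv}\in\Omega_{j-1}\quad\text{and}\quad\rho_v(m_j-\phi_{jv})\leq1
\qquad(v\in S).
\end{equation}

Let $(x_1,\ldots,x_s)$ be an initial segment of
$(w_1,\ldots,w_g,m_1,\ldots,m_r)$. Let $C_s$ be the algebraic closure of
$\cK(x_1,\ldots,x_s)$ in $\Omega$. It does not depend on $M$, and
$C_{g+j}=\Omega_j$. Suppose that $s\geq1$. Let $\partial$ be the derivation of
$C_s$ that vanishes on $C_{s-1}$ and satisfies
$$\partial x_s=x_s\ \text{ if }s\leq g,\qquad
\partial x_s=1\ \text{ if }s>g.$$
It maps $\cL\cap C_s$ into itself.

Let $\cF$ be a finite set of non-zero elements of $\cL\cap C_s$. Choose a
finitely generated field $k$ with $K\subset k\subset\cK$, so large that:
\begin{itemize}
\item $F=k(x_1,\ldots,x_s,\cF)$ is finite over $k(x_1,\ldots,x_s)$, and equals
it if $\cF\subset\cK(x_1,\ldots,x_s)$;
\item each $\phi_{jv}$ is algebraic over $k(w_1,\ldots,w_g,m_1,\ldots,m_{j-1})$.
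\end{itemize}
Let $t_1,\ldots,t_l$ be a transcendence basis of $k/K$. Let $\omega$ be the
wedge product of the forms $\dlog t_i$, $\dlog w_j$, $dm_j$, in this order,
where $w_j$ and $m_j$ run through $x_1,\ldots,x_s$. At the place $v$ take as
the $f_{vi}$ the corresponding elements $t_i$, $w_j$, $m_j-\phi_{jv}$. The form
$d\phi_{jv}$ is a combination of differentials of earlier variables. Hence
$J_v=\prod_j(m_j-\phi_{jv})$, and $\rho_v(J_v)\leq1$ by \eqref{eq:near}.

Choose $X_0$ so that the $t_i$, the $x_i$ and the elements of $\cF$ define
morphisms to $\bP^1$, and let $Y$ contain their zeros and poles. We call the
pair $(X,D)$ given by Proposition~\ref{prop:jacobian} a \emph{model adapted to}
$\cF$.

\subsection{Frames behave like independent variables}

\begin{lemma}\label{lem:derivation}
The following hold.
\begin{itemize}
\item[(i)] On an adapted model, $N(D)=N^{(1)}(D)$. At every visible divisor
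$Z$, the $t_i$ and $w_j$ are units, the $m_j$ are regular, and
$\ord_Z\omega=0$.
\item[(ii)] $\rho_v(\partial z)\leq\rho_v(z)$ for all $z\in C_s$ and $v\in S$.
\item[(iii)] $\partial$ maps $\cO\cap C_s$ into itself.
\end{itemize}
\end{lemma}
\begin{proof}
The elements $t_i^{\pm1}$, $w_j^{\pm1}$, $m_j$ lie in $\cO$. By
\eqref{eq:poles} they are regular at each visible divisor, and so is $\omega$.
Both terms on the left of \eqref{eq:jacobian} are thus non-negative, while the
right side is at most $0$. This proves (i).

Let $\omega'$ be $\omega$ with its last factor removed. For $z\in C_s$, enlarge
$k$ so that $z$ is algebraic over $F$. Then
\begin{equation}\label{eq:wedge}
\omega'\wedge dz=(\partial z)\,\omega.
\end{equation}
To prove (ii) we may assume $\partial z\neq0$. At the given place $v$ only,
replace the last of the $f_{vi}$ by $z$. The new $J_v$ is $z/\partial z$ times
a product of factors $m_j-\phi_{jv}$. The left side of \eqref{eq:jacobian} is
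again non-negative. Hence $\rho_v(z/\partial z)\geq1$.

For (iii), let $z\in\cO\cap C_s$ with $\partial z\neq0$, and take a model
adapted to $\{z,\partial z\}$. By \eqref{eq:poles}, $z$ is regular at each
visible divisor. By \eqref{eq:wedge} and (i), so is $\partial z$. Hence
$\nu(\partial z)=0$.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $r\geq1$, $v\in S$ and $c_i\in\Omega_{r-1}$. Then
$$\rho_v\Bigl(\sum_ic_i(m_r-\phi_{rv})^i\Bigr)=\max_i\rho_v(c_i).$$
The same holds with $\rho$ and $\phi_r$ in place of $\rho_v$ and $\phi_{rv}$.
Consequently, for any $r\geq0$, an integer $y$ with $\rho(y-\phi)<1$ for some
$\phi\in\Omega_r$ belongs to $\Omega_r$.
\end{proposition}
\begin{proof}
Put $z=m_r-\phi_{rv}$. For $c\in\Omega_{r-1}$, Lemma~\ref{lem:derivation}(ii)
gives $\rho_v(z-c)\geq1$. With \eqref{eq:near} this yields
$\rho_v(z-c)=\max\{1,\rho_v(c)\}$. Now factor into linear factors and apply
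Gauss's lemma. The statement for $\rho$ follows by applying $\sigma_v$.
Finally, if $y\notin\Omega_r$, then $m_1,\ldots,m_r,y$ is a frame, and so
$\rho(y-\phi)=1$.
\end{proof}

The next result is the central step of the paper.

\begin{proposition}\label{prop:rigid}
We have $\cO\cap\Omega_r=\cR_r$. Hence $\cL\cap\Omega_r$ is the fraction field
of $\cR_r$.
\end{proposition}
\begin{proof}
The second statement follows from the first because $\cO$ is integrally closed
in $\cL$. Clearly $\cR_r\subset\cO\cap\Omega_r$. We prove by induction on $s$
that $\cO\cap C_s\subset\cR_r$. For $s=0$ this follows from
\eqref{eq:heightzero}. Let $s\geq1$ and $0\neq y\in\cO\cap C_s$. Let
$Q\in C_{s-1}[X,Y]$ be irreducible with $Q(x_s,y)=0$.

\emph{Step 1: a power series of bounded height.} Consider the ring homomorphism
$C_s\to\Omega[[T]]$ given by $(1+T)^{\partial}$ if $s\leq g$, and by
$\exp(T\partial)$ if $s>g$. It fixes $C_{s-1}$. It sends $x_s$ to $x(T)$, which
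is $x_s(1+T)$ in the first case and $x_s+T$ in the second. Let
$y(T)=\sum_iy_iT^i$ be the image of $y$. Then $Q(x(T),y(T))=0$.

Each $y_i$ is a rational linear combination of $y,\partial y,\partial^2y,\ldots$.
By Lemma~\ref{lem:derivation}, we have $y_i\in\cO$ and
$\rho_v(y_i)\leq\rho_v(y)$ for $v\in S$. Therefore
\begin{equation}\label{eq:boundedheight}
\fh(1:y_0:\cdots:y_i)\leq\fh(y)\quad\text{for every }i.
\end{equation}

\emph{Step 2: differential equations of arbitrarily small height.} The field
$\Omega(T,y(T))$ is a function field in one variable over $\Omega$. All
derivatives of $y(T)$ have their poles in one finite set of places, and each
differentiation raises the pole orders by a bounded amount. So there is an
effective divisor $E$ such that, for every $L\geq1$, the functions
$T^iy^{(j)}(T)$ with $0\leq i,j\leq L$ have polar divisors at most $LE$. Put
$c=1+\deg E$. A linear combination of these functions that vanishes to order
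$cL$ at $T=0$ is zero.

The congruence
$$\sum_{j=0}^Lp_j(T)\,y^{(j)}(T)\equiv0\pmod{T^{cL}},\qquad\deg p_j\leq L,$$
is a system of $cL$ linear equations in $(L+1)^2$ unknowns. Its coefficients
are multiples of finitely many $y_i$ by rational integers that do not depend on
$n$. Let $L\geq c$. For each $n$, solve the system over $K$ by Siegel's lemma
\cite[\S2.9]{BG}. In view of \eqref{eq:boundedheight}, we obtain
$p_0,\ldots,p_L\in\cL[T]$, not all zero, whose joint coefficient vector has
projective height
$$\fh\leq\epsilon_L:=\frac{cL}{(L+1)^2-cL}\,\fh(y).$$
By the choice of $c$, we have the exact equation
\begin{equation}\label{eq:ode}
\sum_jp_j(T)\,y^{(j)}(T)=0.
\end{equation}
Every root of its leading coefficient has $\fh\leq\epsilon_L$, and
$\epsilon_L\to0$ as $L\to\infty$.

\emph{Step 3: absence of singularities.} Let $b\in C_{s-1}$, with $b\neq0$ if
$s\leq g$. Let $\beta\in\Omega$ solve $x(\beta)=b$. Thus $\beta=b/x_s-1$ or
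$\beta=b-x_s$. Since $x_s\notin C_{s-1}$, the element $\beta$ is not algebraic
over $\cK$, and $\fh(\beta)>0$ by \eqref{eq:heightzero}. Choose $L$ with
$\epsilon_L<\fh(\beta)$. Then $\beta$ is an ordinary point of \eqref{eq:ode},
so every Puiseux series solution at $\beta$ is a power series.

The polynomial $Q$ stays irreducible over $\Omega$. Hence all Puiseux roots of
$Q(x(T),Y)$ at $\beta$ satisfy \eqref{eq:ode}. It follows that
$C_{s-1}(x_s,y)/C_{s-1}(x_s)$ is unramified above $x_s=b$, and that $y$ has no
pole there.

\emph{Step 4: conclusion.} Suppose that $s>g$. The affine line over $C_{s-1}$
is simply connected, so $y=\sum_ic_ix_s^i$ with $c_i\in C_{s-1}$. By Taylor's
formula each $c_i$ lies in $\Q[x_s,y,\partial y,\ldots]$, which is contained in
$\cO$. The induction hypothesis gives $c_i\in\cR_r$, and so $y\in\cR_r$.

Suppose that $s\leq g$. A connected cover of $\bP^1$ unramified outside $0$ and
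$\infty$ is given by a root of the coordinate. So $y$ is a Laurent polynomial
over $C_{s-1}$ in $x_s^{1/e}$ for some $e$. Up to a factor algebraic over
$\cK$, this root is $w'=(\gamma_s^{\lfloor n/(Me)\rfloor})_n$. Write
$y=\sum_ic_iw'^i$ with $c_i\in C_{s-1}$. The terms are eigenvectors of
$\partial$ with the distinct eigenvalues $i/e$. Each term is therefore a
rational linear combination of $y,\partial y,\ldots$. Hence $c_i\in\cO$, and we
conclude as before.
\end{proof}

We turn to common divisors and radicals. The ring
$R=\cK[w_1^{\pm1},\ldots,w_g^{\pm1},m_1,\ldots,m_r]$ is factorial. The symbols
$\gcd$ and $\rad$ keep their meaning as termwise operations on integers.

\begin{proposition}\label{prop:gcd}
Let $A,B\in R$ be non-zero integers. Let $G$ be a greatest common factor of $A$
and $B$ in $R$, and let $H$ be the product of the distinct irreducible factors
of $A$ in $R$. Then $\gcd(A,B)/G$ and $\rad(A)/H$ belong to $\cO^*$.
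\end{proposition}
\begin{proof}
Put $A'=A/G$ and $B'=B/G$. Take $s=g+r$ and a model adapted to
$\{A',B',B'/A',H\}$. Its function field is $k(x_1,\ldots,x_s)$.

Let $Z$ be visible. By Lemma~\ref{lem:derivation}(i), the map
$(t,x):X\to(\bP^1)^{l+s}$ is \'etale at the generic point of $Z$, so the image
of $Z$ is a hypersurface. The divisor $Z$ dominates $(\bP^1)^l$ under $t$.
Indeed, the pullback of an effective divisor from there has $N=0$, because
$\fh(t_i)=0$. Hence $\ord_Z$ is trivial on $k$, and it is the valuation attached
to an irreducible element of $k[w^{\pm1},m]$. In particular
\begin{equation}\label{eq:visible}
\min\{\ord_ZA',\ord_ZB'\}=0\quad\text{and}\quad\ord_ZH\leq1.
\end{equation}

Call a family of real numbers $e_v(n)$, indexed by $v\notin S$ and $n$,
\emph{negligible} if $\lim\frac1n\sum_{v\notin S}d_v|e_v(n)|\log p_v=0$. For
$z\in\cO$, the negative part of $\ord_vz$ is negligible. Using
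$\min\{a,b\}=a-(a-b)^+$, then \eqref{eq:poles} and \eqref{eq:visible}, we get
\begin{align*}
\lim\frac1n\sum_{v\notin S}d_v\min\{\ord_vA',\ord_vB'\}\log p_v
&=\nu(1/A')-\nu(B'/A')\\
&=\sum_Z\min\{\ord_ZA',\ord_ZB'\}N(Z)=0.
\end{align*}
So $\min\{\ord_vA',\ord_vB'\}$ is negligible. It equals
$\ord_v(\gcd(A,B)/G)$, which proves the first assertion.

By \eqref{eq:visible}, the divisor of zeros of $H$ is at most $D$ plus an
effective divisor with $N=0$. Since $N(D)=N^{(1)}(D)$, the family
$(\ord_vH-1)^+$ is negligible. Write $A=c\prod_iA_i^{e_i}$ and $H=\prod_iA_i$,
with $c\in R^*$ and $A_i$ irreducible. We have
$\min\{1,\ord_vA\}=\min\{1,\ord_vH\}$ wherever $c$ is a unit and all $A_i$ are
integral. Elsewhere the difference is at most a constant multiple of
$|\ord_vc|+\sum_i(-\ord_vA_i)^+$, which is negligible. Finally
$\ord_v\rad(A)=\min\{1,\ord_vA\}$, because places outside $S$ are unramified.
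Hence $\ord_v(\rad(A)/H)$ is negligible.
\end{proof}

\subsection{Bounds that do not depend on the ultrafilter}
For $C\in\N$, let $V_C\subset\cR_r$ be the $\cK$-span of the elements
$u^am_1^{j_1}\cdots m_r^{j_r}$ with $a\in\frac1{C!}\Z^g$, $|a_i|\leq C$ and
$0\leq j_i\leq C$.

\begin{definition}
An element of $\Omega_r$ has complexity at most $C$ if it is a root of a
non-zero polynomial of degree at most $C$ with coefficients in $V_C$. The frame
has complexity at most $C$ if each $\phi_j$ has complexity at most $C$ with
respect to $m_1,\ldots,m_{j-1}$.
\end{definition}

In this subsection the frame has complexity at most $C$. A quantity is called
\emph{bounded} if it has a bound depending only on $K$, $S$, the $\gamma_j$,
$r$ and $C$. Such a bound does not depend on $\cU$ or on any coefficient taken
from $\cK$.

Take $M=C!$, and give $\cK(w,m)$ the usual height of the function field of
$\bP^{g+r}$ over $\cK$ \cite[\S1.4--1.5]{BG}. Bounded complexity is then
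equivalent to bounded degree over this field together with bounded height. By
the elementary height inequalities, it is preserved by sums, products and
quotients. It is also preserved by taking a root of a non-zero polynomial of
bounded degree.

\begin{lemma}\label{lem:finite}
If $z$ has complexity at most $C$, then $\rho(z)$ lies in a finite set of
algebraic numbers depending only on $K$, $S$, the $\gamma_j$, $r$ and $C$.
If $0\neq z\in V_C$ and $v\in S$ is finite, then $\rho_v(z)$ lies in a finite
set of rational powers of $p_v$ with the same dependence.
\end{lemma}
\begin{proof}
In the second case, Proposition~\ref{prop:gauss} and \eqref{eq:gauss0} show
that $\rho_v(z)$ is one of the finitely many numbers $\rho_v(u^a)$ with
$u^a\in V_C$.

For the first assertion we use induction on $r$, for all $C$ at once. If
$z\neq0$ and $\sum_ib_iz^i=0$ is a non-trivial relation, then
$\rho(z)=\rho(b_i/b_j)^{1/(j-i)}$ for some $i<j$. So we may assume
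$z\in V_C$. For $r=0$, apply \eqref{eq:gauss0}. For $r\geq1$, expand $z$ in
powers of $m_r-\phi_r$. The coefficients are elements of $\Omega_{r-1}$ of
bounded complexity, and Proposition~\ref{prop:gauss} applies.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $y=\sum_ac_au^a\in\cR_0$ be a quasi-integer. Let $Q\in\cR_0[Y]$ be non-zero
of degree at most $d$, with a root $\phi$ such that $\rho(y-\phi)\leq1$. Let
$\Lambda\subset\Q^g$ be generated by the exponents occurring in the
coefficients of $Q$. If $c_a\neq0$, then:
\begin{itemize}
\item[(i)] $\rho_v(u^a)\leq1$ for finite $v\in S$, and
$\rho_v(u^a)\leq\max\{1,\rho(\phi)\}$ for archimedean $v$;
\item[(ii)] $d!\,\sigma a\in\Lambda$ for some $\sigma\in\Gal(K/\Q)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:gauss0}. For (ii) we may assume $a\neq0$. The
numbers $\rho_v(u^a)$ are not all $1$, so by (i) and the product formula one of
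the archimedean ones exceeds $1$. The set of exponents of $y$ is Galois stable.
After replacing $a$ by a conjugate, we may thus assume $\rho(u^a)>1$.

Choose $M$ such that $\frac1M\Z^g$ contains $\Lambda$ and the exponents of $y$.
Formula \eqref{eq:gauss0} defines an absolute value on $\overline{\cK}(w)$ that
agrees with $\rho$ on $\cK(w)$. Extend it to an algebraic closure. A character
$\chi:\frac1M\Z^g/\Lambda\to\overline{\cK}^{\,*}$ gives an isometric
automorphism $\tau_\chi:u^b\mapsto\chi(b)u^b$ of $\overline{\cK}(w)$, which
fixes $Q$. So $Q(\tau_\chi y+Y)$ and $Q(y+Y)$ have the same Newton polygon.
Hence each $\tau_\chi y$ is within distance $1$ of a root of $Q$.

If $\chi(a)\neq\chi'(a)$, the distance between $\tau_\chi y$ and
$\tau_{\chi'}y$ is at least $\rho(u^a)>1$, so the corresponding roots differ.
Thus $\chi(a)$ takes at most $d$ values. This means that $a$ has order at most
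$d$ modulo $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $y\in\Omega_r$ be a quasi-integer with $\rho(y-\phi)\leq1$, where $\phi$
has complexity at most $C$. Then $y\in V_{C'}$ with $C'$ bounded.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:rigid}, $y\in\cR_r$. We use induction on $r$. Let
$r=0$. Lemma~\ref{lem:roots}(ii) bounds the denominators of the exponents of
$y$. By Lemma~\ref{lem:roots}(i), Lemma~\ref{lem:finite} and the product
formula, the numbers $|\log\rho_v(u^a)|$ are bounded for these exponents. By
the $S$-unit theorem, the exponents themselves are bounded.

Let $r\geq1$. Write
$$y=\sum_jy_jm_r^j=P(m_r-\phi_r),\qquad y_j\in\cR_{r-1},\quad
P(T)=\sum_jc_jT^j\in\Omega_{r-1}[T].$$
The $y_j$ are fixed by $\Gal(K/\Q)$ because $y$ and $m_r$ are. By
Proposition~\ref{prop:gauss} at the finite places, they are quasi-integers. So
are the derivatives $\partial^jy$ with respect to $m_r$.

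Take the minimal polynomial of $\phi$ over $\cK(w,m)$, clear denominators, and
substitute $m_r=\phi_r+T$. We obtain $Q\in\Omega_{r-1}[T,Y]$, separable in $Y$,
of bounded degree, and with coefficients of bounded complexity. Write
$$Q(T,P(T)+Y)=\sum_ib_i(T)Y^i.$$
For real $\tau\geq1$, let $|\sum_ja_jT^j|_\tau=\max_j\rho(a_j)\tau^j$. Put
$$\delta(\tau)=\min_{i\geq1,\ b_i\neq0}|b_0/b_i|_\tau^{1/i}.$$
This is the distance from $P$ to the nearest root of $Q$ for the absolute value
$|\cdot|_\tau$. It is continuous in $\tau$. By Proposition~\ref{prop:gauss},
$\delta(1)\leq\rho(y-\phi)\leq1$.

\emph{The degree of $P$ is bounded.} Let $\Delta(T)$ be the product of the
leading coefficient and the discriminant of $Q$ in $Y$. Its roots have bounded
complexity. By Lemma~\ref{lem:finite} there is $\tau_0>1$, depending only on
the data allowed in bounds, such that no root of $\Delta$ has
$1<\rho\leq\tau_0$. By the same lemma, the roots of $Q$ have absolute value at
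most a bounded number $B_0$ for $|\cdot|_{\tau_0}$.

Let $1<\tau<\tau_0$. Over the completion of $\Omega_{r-1}$, the equation $Q=0$
defines a finite \'etale cover of the annulus $\tau\leq|T|\leq\tau_0$. Over a
complete algebraically closed field of residue characteristic zero, every
connected finite \'etale cover of a closed annulus is obtained by extracting a
root of $T$ \cite[Theorem~6.3.5]{Berkovich}. Hence the roots of $Q$ are Laurent
series in a root of $T$ that converge on this annulus. Let
$\psi=\sum_j\psi_jT^j$ be a root with $|P-\psi|_\tau=\delta(\tau)$. For integers
$j\geq0$ we have $\rho(c_j-\psi_j)\leq\delta(\tau)$ and
$\rho(\psi_j)\leq B_0\tau_0^{-j}$. Letting $\tau\to1$ gives
$$\rho(c_j)\leq\max\{1,B_0\tau_0^{-j}\}.$$
So there is a bounded $L$ with $\rho(c_j)\leq1$ for all $j\geq L$. Then
$\rho(\partial^Ly)\leq1$, and $\partial^Ly\in\cK$ by \eqref{eq:quasi}.
Therefore $\deg P\leq L$.

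\emph{The coefficients have bounded complexity.} Distinct elements of $\Z$ have
distinct residues for $\rho$. Hence, for all but finitely many $t\in\Z$, we have
$\rho(b_i(t))=|b_i|_1$ for every $i$. For such $t$ the polynomial $Q(t,Y)$ is
non-zero, and it has a root within distance $\delta(1)\leq1$ of $P(t)$. This
root has bounded complexity, however large $t$ is, because $t\in\cK$. By
Lagrange interpolation at $L+1$ such points, each $c_j$ is within distance $1$
of an element of $\Omega_{r-1}$ of bounded complexity. Now
$$y_j=c_j-\sum_{i>j}\binom ij y_i\phi_r^{\,i-j}.$$
We may therefore apply the induction hypothesis to $y_L,y_{L-1},\ldots,y_0$ in
turn. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
There is a list $F_1,\ldots,F_\ell=F$ in which each member is a generator from
Definition~\ref{def:constructible} or arises from earlier members by one
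operation. Choose $K$ and $S$ as in Section~\ref{sec:vojta}, such that
$\sqrt{-1}\in K$ and every $\alpha$ used in the list is an $S$-unit of $K$. In
this section, bounds may depend on these $\alpha$ and on the operations in the
list. They may not depend on $\cU$ or on the small sequences.

We prove the following by induction on $j$.

\medskip
\noindent\emph{For every $\cU$ there is a frame of length $r\leq j$ and of
bounded complexity for which $F_1,\ldots,F_j$ are elements of $\Omega_r$ of
bounded complexity.}
\medskip

This implies the theorem. Indeed, every limit point of $|F(n)|^{1/n}$ in
$[0,\infty]$ equals $\rho(F)$ for some $\cU$, and Lemma~\ref{lem:finite}
applies.

We start with the empty frame. A small sequence lies in $\cK$. The sequences
$\alpha^n$ and $\bar\alpha^n$ have the form $cu^a$ with $c\in\cK^*$ and with
$a\in\Z^g$ fixed. This disposes of the generators, and we turn to the three
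operations.

\subsection{Semialgebraic functions}
Let $F_j=\Phi(z)$, where $z$ is a tuple of earlier members. Let $P_i(X,Y)$ be
the finitely many polynomials that describe the graph of $\Phi$. For each
$x\in\R^s$, some $P_i(x,Y)$ is a non-zero polynomial vanishing at $\Phi(x)$.
Otherwise all their signs would be constant near $\Phi(x)$, and the graph would
contain a vertical segment. One index $i$ serves for $\cU$-almost all $n$.
Thus $F_j$ is a root of the non-zero polynomial $P_i(z,Y)$, and it has bounded
complexity.

\subsection{Integer parts}
Let $F_j=\lfloor\phi\rfloor$, where $\phi$ is an earlier member. Since
$\rho(\phi)<\infty$, the sequence $F_j$ lies in $\cL$. It is an integer with
$\rho(F_j-\phi)\leq1$. If $F_j\notin\Omega_r$, we append $m_{r+1}=F_j$ to the
frame, with $\phi_{r+1}=\phi$. If $F_j\in\Omega_r$, it has bounded complexity by
Proposition~\ref{prop:bounded}.

\subsection{Common divisors and radicals}
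Let $z=F_j$ be $\gcd(A,B)$ or $\rad(A)$. We may assume that the arguments are
non-zero in $\cL$. Apply Proposition~\ref{prop:bounded} with $y=\phi=A$, and
likewise to $B$. It shows that they lie in $V_C$ with $C$ bounded. Take $M=C!$.
By Proposition~\ref{prop:gcd} there is a factor $G$ of $A$ in $R$ with
$z/G\in\cO^*$. After multiplying $G$ by a monomial in the $w_i$, both $G$ and
$\widetilde G=\prod_{\sigma\in\Gal(K/\Q)}\sigma(G)$ lie in $V_{C'}$ with $C'$
bounded.

The element $z'=z^{[K:\Q]}/\widetilde G$ lies in $\cO^*$ and is Galois
invariant. For finite $v\in S$, the number $\rho_v(z)$ is
$\max\{\rho_v(A),\rho_v(B)\}$ in the case of $\gcd$, and $1$ in the case of
$\rad$. By Lemma~\ref{lem:finite} we get $\rho_v(z')=p^{-e_p}$ for $v$ above
$p$, where the rational numbers $e_p$ have bounded numerators and denominators.
Put
$$c=z'\prod_pp^{-\lfloor e_pn\rfloor},$$
the product being over the primes below $S$. Then $c\in\cO^*$ is Galois
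invariant, and $\rho_v(c)=1$ for all finite $v\in S$. By the product formula
the same holds for archimedean $v$. Hence $c\in\cK$ by \eqref{eq:split}. The
equation
$$z^{[K:\Q]}=c\,\widetilde G\prod_pp^{\lfloor e_pn\rfloor}$$
shows that $z$ lies in $\Omega_r$ and has bounded complexity. This completes
the induction and the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Corollaries~\ref{cor:1}, \ref{cor:2} and \ref{cor:3}}
Enlarge $K$ and choose $S$ so that the $\alpha_i$ are $S$-units. For every
$\cU$, the sequence $\xi=(\xi_n)$ is an element of $\Omega_0$. Its complexity
is bounded in terms of $K$, $d$ and the $\alpha_i$.

\subsection{Proof of Corollary~\ref{cor:1}}
Let $y_n$ be an integer nearest to $\xi_n$, and let $\cU$ contain $\cM$. Then
$\rho(y-\xi)\leq\theta<1$. Propositions~\ref{prop:gauss} and \ref{prop:rigid}
give $y\in\cR_0$. By Proposition~\ref{prop:bounded}, the exponents of $y$ lie
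in a finite set depending only on $K$, $d$ and the $\alpha_i$. We keep in this
set only the exponents $a$ that satisfy Lemma~\ref{lem:roots}(i) at the finite
places and satisfy Lemma~\ref{lem:roots}(ii) for the group generated by the
$\alpha_i$. We include $a=0$.

For each such $a$ choose a value $\beta=\prod_j\gamma_j^{a_j}$. Let $B$ be the
set of these numbers, and let $K'$ be generated over $K$ by the roots of the
$\gamma_j$ that were used. Property (ii) holds by construction.

The sequence $u^a/\beta^n$ takes finitely many values in $K'$. So $y$ has a
representation as in (i) whose coefficients have $\fh=0$. To remove the
ultrafilter, choose for each $n\in\cM$ a representation
$y_n=\sum_\beta\eta_\beta(n)\beta^n$ over $K'$ for which
$\max_\beta h(\eta_\beta(n))$ is least. It exists because $1\in B$ and by
Northcott's theorem. This minimum, divided by $n$, tends to $0$ along every
non-principal ultrafilter containing $\cM$. So it tends to $0$ on $\cM$, which
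is (i).

Finally, $y-\xi$ has bounded complexity. Hence $\rho(y-\xi)$ lies in a fixed
finite set, by Lemma~\ref{lem:finite}. Any $\theta_0\in(0,1)$ that exceeds all
elements of this set lying in $[0,1)$ satisfies (iii).\qed

\subsection{Proof of Corollary~\ref{cor:2}}
Let $\cU$ contain the set of solutions. Put $q=(q_n)$ and
$z=(p_n/q_n)\in\cL$. Suppose that $z\notin\Omega_0$. Take $s=g$, and let
$\omega$ and $F$ be as in Subsection~\ref{subsec:setup}, with $k$ so large that
the $\sigma_v^{-1}(\xi)$ are algebraic over $F$.

Apply Proposition~\ref{prop:jacobian} to the field $F(z)$ and the form
$\omega\wedge dz$, on a model where $z$, the $t_i$ and the $w_j$ are morphisms.
As the $f_{vi}$ take the $t_i$, the $w_j$ and one more element. This element is
$z-\sigma_v^{-1}(\xi)$ for archimedean $v$ and $z$ for finite $v$, and in both
cases it equals $J_v$.

At a visible divisor where $z$ has a pole of order $e\geq1$, the form has a
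pole of order at most $e+1\leq2e$. At the other visible divisors it is regular.
So \eqref{eq:jacobian} and \eqref{eq:poles} give
$$-2\nu(z)\leq\log\rho(z-\xi)+\sum_{v\in S,\ v\nmid\infty}d_v\log^+\rho_v(z).$$
The last sum plus $\nu(z)$ is at most $\log\rho(q)$. Hence
$\rho(z-\xi)\rho(q)^2\geq1$, which contradicts \eqref{eq:roth}.

Thus $z\in\Omega_0$. By Proposition~\ref{prop:rigid}, $z$ is a quotient of two
elements of $\cR_0$. This identity involves finitely many elements of $\cK$, so
there is an infinite set of solutions on which it holds and all of them have
height $o(n)$.\qed

\subsection{Proof of Corollary~\ref{cor:3}}
(i) Take $K=\Q$, $S=\{\infty,2,3\}$ and any $\cU$. Put
$m=\lfloor(3/2)^n\rfloor$. If $m\in\Omega_0$, then $m\in\cR_0$. The monomial
$(3/2)^n$ cannot occur in $m$, since $\rho_2(m)\leq1$. Then \eqref{eq:gauss0}
gives $\rho(m-(3/2)^n)\geq3/2$, which is false. So $m$ is a frame.

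Put $\epsilon=m-(3/2)^n$ and $\phi=(\sqrt{r_n})$. Then $\phi^2=-2^n\epsilon$
and $\rho(\phi)=\sqrt2$. Let $y$ be any integer with $\rho(y-\phi)\leq1$.
Suppose that $y\in\Omega_1$. By Proposition~\ref{prop:rigid},
$2^{-n/2}y=P(\epsilon)$ with $P\in\Omega_0[T]$. By
Proposition~\ref{prop:gauss}, $|P^2+T|_1<1$. So $-T$ is the square of a
polynomial over the residue field, which is absurd. Hence $m,y$ is a frame, and
$\rho(y-\phi)=1$.

Taking for $y$ the nearest integer gives the first limit. Now take
$y=\lfloor\phi\rfloor$. It is one of the variables of $R$, so
$\rad(y)/y\in\cO^*$ by Proposition~\ref{prop:gcd}. Also
$\rho_2(y)=\rho_3(y)=1$ by Proposition~\ref{prop:gauss}. The product formula
gives $\rho(\rad(y))=\rho(y)=\sqrt2$.

(ii) Suppose that there are infinitely many solutions, and let $\cU$ contain
them. The proof of Corollary~\ref{cor:2} gives $P,Q\in\cK[w^{\pm1}]$, for some
$M$, with $\rho(P/Q-\xi)<1<\rho(\xi)$. We have $\xi^3=\pm A$, where
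$A=((2+i)^n+(2-i)^n)/2$, and both terms of $A$ have $\rho=\sqrt5$. Let $P_0$
and $Q_0$ be the sums of the terms of $P$ and $Q$ with the largest $\rho$. By
\eqref{eq:gauss0}, $P_0^3=\pm AQ_0^3$. But $A$ is a unit times $1+cw^a$ with
$c\in\cK^*$ and $a\neq0$. So $A$ is squarefree and is not a unit, which is a
contradiction.\qed

\end{document}
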